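\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\standard}{\mathrm{Standard}}

\begin{document}

\title[A short cut along the Trail of Lost Pennies]{A short cut along the Trail of Lost Pennies:\\ equilibria by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Player-funded tug-of-war, random-turn games, Markov perfect equilibria, Tullock contests.}

\begin{abstract}
In the Trail of Lost Pennies, two players pay for chances to move a counter along $\Z$, each hoping to send it to her own end of the line. Hammond proved that time-invariant Nash equilibria exist exactly when the ratio of the two prizes lies in an interval $[\lambda,\lambda^{-1}]$, where $\lambda\le 0.999904$. He also classified the equilibria and found how their stakes decay away from a battlefield site. We give a short, self-contained proof of these results. The loss from a wrong stake is a perfect square divided by the total staked. This identity excludes zero stakes by a comparison of neighbouring sites, and it supplies a supermartingale that handles all deviations at once. It also expresses the difference of the prizes through two alternating series, which give the bound on $\lambda$ from a six-row table. No approximation by games on finite intervals is needed.
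\end{abstract}

\maketitle

\section{Introduction}

Player-funded tug-of-war is a contest of many rounds in which the chance of winning a round has to be bought. Hammond~\cite{H1} studied the game on the whole of $\Z$ and named it the Trail of Lost Pennies. Although no site is closer to victory than any other, he found equilibria in which both players spend heavily near one site and very little elsewhere. He showed that such equilibria survive a slight inequality between the prizes, but not a large one.

The aim of this article is to prove these conclusions, at full strength, in a few pages. We first outline the argument and then describe the work on which it builds.

\subsection{A guide to the proof}\label{s.guide}

The players are Maxine, who moves the counter right, and Mina, who moves it left. Suppose that at equilibrium they stake $a_i>0$ and $b_i>0$ at site $i$, and let $m_i$ be Maxine's mean payoff from there. If she stakes $z$ for one turn, her loss multiplied by $z+b_i$ is a monic quadratic in $z$. This quadratic has a double root at $a_i$, so it equals $(z-a_i)^2$. Comparing coefficients gives
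\begin{equation}\label{e.key}
 m_i-m_{i-1}=a_i^2/b_i \qquad\text{and}\qquad m_{i+1}-m_i=2a_i+b_i\,.
\end{equation}
We use this observation to replace three long parts of the original proof.

\begin{enumerate}
\item {\bf Equilibrium stakes are positive.} In \cite[Section 4.1]{H1}, this comes from a study of the supports of the strategies, of escape of the counter, and of monotonicity of payoffs. We note instead that both increments of $m$ at a site are positive if the players stake there, and that neither is positive if they do not. Neighbouring sites share an increment, so all sites are of one kind.

\item {\bf No deviation is profitable.} In \cite[Sections 3.3--3.5 and 4.2]{H1}, the game is coupled to games on finite intervals, deviations are truncated and treated by backward induction, and both approximations are then removed. We sum the one-turn losses and apply Fatou's lemma.

\item {\bf The prizes may differ.} In \cite[Sections 6.1 and 6.3]{H1}, the bound on $\lambda$ needs a quantitative convergence estimate for finite intervals and forty-eight tabulated values, most of them to ten decimal places. By~\eqref{e.key} and its counterpart for Mina, the prizes differ by $\sum_i(a_i-b_i)$. On each side of the battlefield this is an alternating series with decreasing terms, so its partial sums already bound it.
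\end{enumerate}

\subsection{Earlier work}

\subsubsection{Two literatures}
Tug-of-war with costly effort was introduced by Harris and Vickers~\cite{HV} to model a patent race. The fair-coin game of Peres, Schramm, Sheffield and Wilson~\cite{PSSW} began a separate line of work in probability and PDE. For the player-funded game on a finite interval, existence and uniqueness of a symmetric equilibrium are proved under various rules for a round in \cite{ET,KST,DFLW}. In that setting, \cite[Lemma 2]{DFLW} gives a recursion for the ratio of the players' incentives, of the kind that appears below.

\subsubsection{The game on the integers}
The results reproved here are due to Hammond~\cite{H1}. His sequel~\cite{H2} extends the classification to a two-parameter family of games on the way to a continuum limit. We compare our argument with that of~\cite{H1}, and we know of no shorter earlier proof of the full result.

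Several ingredients are taken from~\cite{H1}, though each is proved again here. They are the ABMN equations, role reversal, the recursion for $b_i/a_i$ (see Section 5.1 there), its analysis by logarithms, and the use of the symmetries of the Mina margin map. The identities~\eqref{e.key} are implicit in that work; the first is written out, for symmetric solutions, in its Appendix A. Our deviation against an opponent who never stakes is a version of Hammond's `rocket', and our numerical test point is a rational one close to his. Verifying optimality with a supermartingale is a standard method of gambling theory~\cite{DS}. What this article adds is the three replacements listed above, together with shorter derivations of the decay estimates and of eventual unanimity.

\section{Statement of the results}

\subsection{The game and its equilibria}\label{s.game}

A \emph{strategy} is a map $S:\Z\times\{1,2,\dots\}\to[0,\infty)$. Suppose that Mina uses $S_-$, Maxine uses $S_+$, and the counter starts at $X_0=i$. At turn $t$, Maxine pays $a=S_+(X_{t-1},t)$ and Mina pays $b=S_-(X_{t-1},t)$. Given the past, $X_t=X_{t-1}+1$ with probability $a/(a+b)$, and otherwise $X_t=X_{t-1}-1$. We read $0/0$ as $1/2$. Write $E_\pm=\{X_t\to\pm\infty\}$, and let $C_+,C_-\in[0,\infty]$ be the total amounts paid by Maxine and Mina.

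Let $x>0$. In the game $\standard(x)$, the terminal payments to Maxine and Mina are
\[
 (T_+,T_-)=\begin{cases}(1,0)&\text{on }E_+,\\ (0,x)&\text{on }E_-,\\ (m_*,n_*)&\text{otherwise,}\end{cases}
\]
where $m_*,n_*\le 0$ are given real numbers. The payoffs $T_\pm-C_\pm$ have means in $[-\infty,\infty)$. A strategy pair is a \emph{Nash equilibrium} if, from every starting site, neither player can raise her mean payoff by switching to another strategy. The pair is \emph{time-invariant} if $S_-(i,t)=b_i$ and $S_+(i,t)=a_i$ do not depend on $t$. We then denote it by $(b,a)$, and write $\PP^i$ and $\E^i$ for the law and expectation of play from $i$. Deviations from such a pair need not be time-invariant.

The game in~\cite{H1} allows any real terminal payments under which each player prefers victory to defeat, and does no better than defeat if the counter fails to escape. This is no more general. Subtract from each player's payments what she receives in defeat, and then rescale all payments and stakes so that Maxine's prize is one. These operations preserve equilibria, as well as the equations that we now define.

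\subsection{The ABMN system and its solutions}

\begin{definition}
A \emph{positive solution} of the ABMN system is a family $(a_i,b_i,m_i,n_i)\in(0,\infty)^2\times\R^2$, $i\in\Z$, such that for every $i$,
\begin{align}
 (a_i+b_i)(m_i+a_i)&=a_im_{i+1}+b_im_{i-1}\,, & (a_i+b_i)^2&=b_i(m_{i+1}-m_{i-1})\,,\label{e.m}\\
 (a_i+b_i)(n_i+b_i)&=a_in_{i+1}+b_in_{i-1}\,, & (a_i+b_i)^2&=a_i(n_{i-1}-n_{i+1})\,.\label{e.n}
\end{align}
Its \emph{increments} and \emph{odds} are
\[
 u_i=m_i-m_{i-1}\,,\qquad v_i=n_{i-1}-n_i\,,\qquad \beta_i=b_i/a_i\,.
\]
Its \emph{boundary data} are the limits $(m_{-\infty},m_\infty,n_{-\infty},n_\infty)$.
\end{definition}

We will use three increasing homeomorphisms of $(0,\infty)$:
\[
 f(y)=y(1+2y)\,,\qquad g(y)=\frac{y^2}{2+y}\,,\qquad \sigma=f^{-1}\circ g\,.
\]

\begin{theorem}\label{t.solve}
Each choice of $\beta_0,u_0>0$ and $m_0,n_0\in\R$ extends to exactly one positive solution. It is given by
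\begin{equation}\label{e.solve}
 \beta_{i+1}=\sigma(\beta_i),\quad u_{i+1}=\beta_i(2+\beta_i)u_i,\quad
 a_i=\beta_iu_i,\quad b_i=\beta_i^2u_i,\quad v_i=f(\beta_i)u_i\,.
\end{equation}
The sequence $m$ is strictly increasing, $n$ is strictly decreasing, and the boundary data are finite. There is a unique $k\in\Z$ with $\beta_k\le 1<\beta_{k-1}$.
\end{theorem}

We call $k$ the \emph{battlefield index}. It is the first site at which Maxine stakes at least as much as Mina. Since $v_k/u_k=f(\beta_k)=g(\beta_{k-1})$, the condition on $k$ is equivalent to $v_k/u_k\in(1/3,3]$, which is the definition in~\cite{H1}. There, solutions are indexed by $v_0/u_0=f(\beta_0)$.

\begin{theorem}\label{t.nash}
A time-invariant pair $(b,a)$ is a Nash equilibrium of $\standard(x)$ if and only if it is part of a positive solution $(a,b,m,n)$ with boundary data $(0,1,x,0)$. In this case, $m_i$ and $n_i$ are Maxine's and Mina's mean payoffs from $i$.
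\end{theorem}

\subsection{When equilibria exist}

The \emph{Mina margin} of a positive solution is the ratio $(n_{-\infty}-n_\infty)/(m_\infty-m_{-\infty})$. By Theorem~\ref{t.solve} it depends only on $\beta_0$, and we denote it by $\MM(\beta_0)$. Here is the main result.

\begin{theorem}\label{t.main}
There is a constant $\lambda$ for which the following hold.
\begin{enumerate}
\item The map $\MM$ is continuous on $(0,\infty)$, and its range is $[\lambda,\lambda^{-1}]$.
\item The map $(b,a)\mapsto b_0/a_0$ is a bijection from the time-invariant Nash equilibria of $\standard(x)$ to $\{y:\MM(y)=x\}$. Thus such equilibria exist if and only if $x\in[\lambda,\lambda^{-1}]$.
\item If $x\in[\lambda,\lambda^{-1}]$, every integer is the battlefield index of one of these equilibria. If $x\in(\lambda,\lambda^{-1})$, it is the battlefield index of two that are not shifts of each other.
\item We have $1/2<\lambda\le 0.999904$.
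\end{enumerate}
\end{theorem}

\subsection{Stakes and play away from the battlefield}

\begin{theorem}\label{t.decay}
For a positive solution with battlefield index $k$, there are constants $A,B,F,G$ such that, for all $r\ge0$,
\begin{align*}
 \big(u_{k+r},\,v_{k+r},\,a_{k+r},\,b_{k+r}\big)
 &\approx u_kF\,4^r\big(e^{-2^rA},\,2e^{-2\cdot2^rA},\,2e^{-2\cdot2^rA},\,4e^{-3\cdot2^rA}\big),\\
 \big(v_{k-r},\,u_{k-r},\,b_{k-1-r},\,a_{k-1-r}\big)
 &\approx v_kG\,4^r\big(e^{-2^rB},\,2e^{-2\cdot2^rB},\,2e^{-2\cdot2^rB},\,4e^{-3\cdot2^rB}\big).
\end{align*}
Here $\approx$ means that corresponding entries have ratio $\exp\{O(2^{-2^r})\}$, with an absolute implied constant. The four constants lie in a compact subinterval of $(0,\infty)$ that does not depend on the solution.\footnote{In \cite[Theorem 2.14(2)]{H1}, the second line is written with $j=k-1-r$ and with $r+1$ in the exponents, which rescales $B$ and $G$. The increments printed there as $u_j,v_j$ should be $u_{j+1},v_{j+1}$: by~\eqref{e.key}, it is $u_{j+1}$ that is asymptotic to $b_j$.}
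\end{theorem}

Let $U$ be the \emph{unanimity} event, that one player wins all but finitely many turns.

\begin{theorem}\label{t.unanimity}
Suppose that the players use the stakes of a positive solution with battlefield index $k$. Then $\PP^i(U)=1$ for every $i$. Moreover, for $r\ge0$, both $\PP^{k+r}(E_-)$ and $\PP^{k-1-r}(E_+)$ are at most $4\cdot2^{-2^r}$.
\end{theorem}

By Theorem~\ref{t.nash}, the last two results apply to every time-invariant Nash equilibrium. Up to notation, the five theorems comprise Theorems 2.3, 2.4, 2.6, 2.8, 2.10, 2.14, 2.15, 2.21 and 2.24 of~\cite{H1}.

\subsection{Plan of the article}
Section~\ref{s.tools} treats role reversal and a single turn. Section~\ref{s.solve} solves the ABMN system and proves Theorems~\ref{t.solve}, \ref{t.decay} and~\ref{t.unanimity}. Theorem~\ref{t.nash} is proved in Section~\ref{s.nash}, and Theorem~\ref{t.main} in Section~\ref{s.margin}. Section~\ref{s.prospects} records what we leave unsettled.

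\section{Two basic tools}\label{s.tools}

\subsection{Reversing the roles}

Exchanging the players and reflecting the board sends $(a,b,m,n)$ to
\[
 (\hat a_i,\hat b_i,\hat m_i,\hat n_i)=(b_{-i},a_{-i},n_{-i},m_{-i})\,.
\]
This interchanges~\eqref{e.m} and~\eqref{e.n}, so it preserves positive solutions. It inverts the Mina margin, and
\[
 \hat u_i=v_{1-i}\,,\qquad \hat v_i=u_{1-i}\,,\qquad \hat\beta_i=1/\beta_{-i}\,.
\]
Shifting the index also preserves positive solutions, and leaves the boundary data unchanged. We give arguments about the game for Maxine; those for Mina follow by reflection, with the prize $x$ in place of $1$.

\subsection{Completing the square}

For a real sequence $m$ and $z\ge0$, set
\[
 \Gamma_i(z)=\frac{z}{z+b_i}\,m_{i+1}+\frac{b_i}{z+b_i}\,m_{i-1}-z-m_i\,.
\]
This is Maxine's mean gain from staking $z$ at site $i$, when she values sites according to~$m$.

\begin{lemma}\label{l.square}
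If $a_i,b_i>0$, the following are equivalent.
\begin{enumerate}
\item $\Gamma_i(z)\le0$ for all $z\ge0$, and $\Gamma_i(a_i)=0$.
\item The equations~\eqref{e.m} hold at $i$.
\item $u_i=a_i^2/b_i$ and $u_{i+1}=2a_i+b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations~\eqref{e.m} say that $\Gamma_i(a_i)=\Gamma_i'(a_i)=0$, so (1) implies (2). Under (2), the quadratic
\[
 -(z+b_i)\Gamma_i(z)=z^2-(u_{i+1}-b_i)z+b_iu_i
\]
has a double root at $a_i$. It therefore equals $(z-a_i)^2$, and this is (3). Finally, (3) gives $\Gamma_i(z)=-(z-a_i)^2/(z+b_i)$, and so (1).
\end{proof}

By the lemma and its counterpart for Mina, the ABMN system with positive stakes is equivalent to
\begin{equation}\label{e.four}
 u_i=a_i^2/b_i,\qquad u_{i+1}=2a_i+b_i,\qquad v_i=a_i+2b_i,\qquad v_{i+1}=b_i^2/a_i\qquad(i\in\Z).
\end{equation}

\section{The positive solutions and their consequences}\label{s.solve}

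\subsection{The explicit form}

\begin{proof}[Proof of Theorem~\ref{t.solve}]
The first equation in~\eqref{e.four} says that $a_i=\beta_iu_i$ and $b_i=\beta_i^2u_i$. The other three then read
\[
 u_{i+1}=\beta_i(2+\beta_i)u_i\,,\qquad v_i=f(\beta_i)u_i\,,\qquad v_{i+1}=\beta_i^3u_i=g(\beta_i)u_{i+1}\,.
\]
The two formulas for $v$ agree exactly when $f(\beta_{i+1})=g(\beta_i)$ for all $i$. Thus~\eqref{e.four} is equivalent to~\eqref{e.solve}, which can be run uniquely in both directions from $\beta_0$ and $u_0$. All the $u_i$ and $v_i$ are positive.

Since $\beta_{i+1}+2\beta_{i+1}^2=g(\beta_i)\le\beta_i^2/2$, each term on the left is at most $\beta_i^2/2$. That is,
\begin{equation}\label{e.contract}
 \beta_{i+1}\le\beta_i^2/2\qquad\text{and}\qquad\beta_{i+1}\le\beta_i/2\,.
\end{equation}
So $\beta_i$ decreases strictly from $\infty$ to $0$ as $i$ runs through $\Z$, and $k$ exists and is unique. The ratio $u_{i+1}/u_i$ also runs from $\infty$ to $0$, whence $\sum_iu_i<\infty$. By~\eqref{e.four}, $v_i\le2u_{i+1}$, so $\sum_iv_i<\infty$ too. The boundary data are therefore finite.
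\end{proof}

We record a consequence of~\eqref{e.contract}. If $\beta_0\le1$, then for $r\ge0$,
\begin{equation}\label{e.tail}
 \sum_{j\ge r}\beta_j\le2\beta_r\le4(\beta_0/2)^{2^r}\le4\cdot2^{-2^r}.
\end{equation}

\subsection{Decay of the stakes}

\begin{proof}[Proof of Theorem~\ref{t.decay}]
Shift the solution so that $k=0$. We use only that $\beta_0\in[\sigma(1),1]$. By~\eqref{e.solve},
\[
 \log\frac2{\beta_{j+1}}=2\log\frac2{\beta_j}+\epsilon_j
 \qquad\text{and}\qquad
 \frac{u_{j+1}}{\beta_{j+1}}=4e^{\eta_j}\,\frac{u_j}{\beta_j}\,,
\]
where $e^{\epsilon_j}=(1+\beta_j/2)(1+2\beta_{j+1})$ and $e^{\eta_j}=(1+\beta_j/2)e^{\epsilon_j}$. By~\eqref{e.contract}, $0<\epsilon_j<\eta_j\le2\beta_j$. Set
\[
 A=\log\frac2{\beta_0}+\sum_{j\ge0}2^{-j-1}\epsilon_j
 \qquad\text{and}\qquad
 F=\frac2{\beta_0}\exp\sum_{j\ge0}\eta_j\,.
\]
These lie between positive absolute constants, by~\eqref{e.tail}. Iterating the two recursions gives
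\[
 \beta_r=2e^{-2^rA}\exp\sum_{j\ge r}2^{r-j-1}\epsilon_j
 \qquad\text{and}\qquad
 \frac{u_r}{\beta_r}=\frac{u_0F\,4^r}{2}\exp\Big\{-\sum_{j\ge r}\eta_j\Big\}.
\]
Both sums are $O(2^{-2^r})$ by~\eqref{e.tail}. Since $(v_r,a_r,b_r)=u_r\cdot\big(\beta_r(1+2\beta_r),\beta_r,\beta_r^2\big)$, the first line of the theorem follows.

For the second line, shift the site $k-1$ to the origin and reverse roles. The new solution has $\hat u_0=v_k$ and $\hat\beta_0<1\le\hat\beta_{-1}$. Hence $\hat\beta_0\in[\sigma(1),1]$, and the same argument applies.
\end{proof}

\subsection{Eventual unanimity}

We use L\'evy's zero-one law \cite[Theorem 14.2]{W}: if an event $U$ is determined by the process $X$, then $\PP(U\mid X_0,\dots,X_t)\to{\bf 1}_U$ almost surely.

\begin{proof}[Proof of Theorem~\ref{t.unanimity}]
From $k+r$, Maxine wins every turn with probability
\[
 \prod_{j\ge k+r}(1+\beta_j)^{-1}\ \ge\ \exp\big\{-4\cdot2^{-2^r}\big\},
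\]
by~\eqref{e.tail}. By role reversal, Mina does as well from $k-1-r$. This gives the two stated bounds. It also shows that $\PP^j(U)\ge e^{-2}$ for every $j$. By the Markov property, $\PP^i(U\mid X_0,\dots,X_t)=\PP^{X_t}(U)\ge e^{-2}$. So ${\bf 1}_U\ge e^{-2}$ almost surely, which means that $\PP^i(U)=1$.
\end{proof}

\section{Time-invariant equilibria}\label{s.nash}

Here we prove Theorem~\ref{t.nash}. Both implications use the following lemma and its counterpart for Mina.

\begin{lemma}\label{l.verify}
Let $(a,b,m,n)$ be a positive solution. Suppose that play starts at $i$ and that Mina uses $b$. Whatever strategy Maxine uses,
\begin{equation}\label{e.super}
 \E\Big[\liminf_{t\to\infty}m_{X_t}\Big]-\E[C_+]\le m_i\,.
\end{equation}
If she uses $a$, then
\begin{equation}\label{e.equal}
 m_{-\infty}\PP^i(E_-)+m_\infty\PP^i(E_+)-\E^i[C_+]=m_i\,.
\end{equation}
\end{lemma}

\begin{proof}
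Let $z_t$ be Maxine's stake at turn $t$. Given the past, $m_{X_t}-m_{X_{t-1}}-z_t$ has mean $\Gamma_{X_{t-1}}(z_t)$. By Lemma~\ref{l.square}, this is at most zero, and it is zero if she uses $a$. Each of these random variables takes finitely many values, so we may sum to obtain
\[
 \E[m_{X_N}]-\E\sum_{t=1}^Nz_t\le m_i\,,
\]
with equality if she uses $a$. Let $N\to\infty$, recalling that $m$ is bounded. Fatou's lemma and monotone convergence give~\eqref{e.super}. If she uses $a$, then $E_-\cup E_+$ is almost sure by Theorem~\ref{t.unanimity}, and bounded convergence gives~\eqref{e.equal}.
\end{proof}

\subsection{An equilibrium gives a positive solution}

Let $(b,a)$ be a time-invariant Nash equilibrium, and let $m_i$ and $n_i$ be the mean payoffs from $i$. They are finite, because terminal payments are bounded and a player may decline to stake. If Maxine stakes $z$ at the first turn and then follows $a$, her mean payoff from $i$ is $m_i+\Gamma_i(z)$. Hence
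\begin{equation}\label{e.best}
 \Gamma_i(z)\le0=\Gamma_i(a_i)\qquad\text{for all }z\ge0\text{ and }i\in\Z.
\end{equation}

Suppose that $b_i=0$. Then $\Gamma_i(z)=u_{i+1}-z$ for $z>0$, so~\eqref{e.best} forces $a_i=0$ and $u_{i+1}\le0$. The equation $\Gamma_i(0)=0$ then says that $u_i=u_{i+1}$. In the same way, $a_i=0$ forces $b_i=0$. In view of Lemma~\ref{l.square}, each site $i$ is therefore of one of two kinds:
\begin{itemize}
\item \emph{idle}, with $a_i=b_i=0$ and $u_i,u_{i+1}\le0$; or
\item \emph{active}, with $a_i,b_i>0$ and $u_i,u_{i+1}>0$.
\end{itemize}
The sites $i$ and $i+1$ share the increment $u_{i+1}$, so all sites are of the same kind. If all were idle, $X$ would be a simple random walk, which is recurrent, and Maxine would receive $m_*\le0$. By staking $3^{-t}$ at turn $t$, she would instead win every turn and have payoff $1/2$. So all sites are active. By Lemma~\ref{l.square} and its counterpart, $(a,b,m,n)$ is a positive solution.

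It remains to find the boundary data. By Theorem~\ref{t.unanimity}, $E_-\cup E_+$ is almost sure, so the definition of $m_i$ reads $m_i=\PP^i(E_+)-\E^i[C_+]$. Comparing this with~\eqref{e.equal},
\[
 m_{-\infty}\PP^i(E_-)+(m_\infty-1)\PP^i(E_+)=0\qquad\text{for all }i.
\]
Letting $i\to-\infty$ and $i\to\infty$, we obtain $m_{-\infty}=0$ and $m_\infty=1$ from Theorem~\ref{t.unanimity}. Likewise, $n_{-\infty}=x$ and $n_\infty=0$. \qed

\subsection{A positive solution gives an equilibrium}

Let $(a,b,m,n)$ be a positive solution with boundary data $(0,1,x,0)$. By~\eqref{e.equal} and Theorem~\ref{t.unanimity}, Maxine's mean payoff from $i$ under $(b,a)$ is $m_i$. On every path,
\[
 T_+\le\liminf_{t\to\infty}m_{X_t}\,.
\]
Indeed, both sides equal one on $E_+$, while elsewhere $T_+\le0<m_{X_t}$. By~\eqref{e.super}, no strategy earns her more than $m_i$ against $b$. The same holds for Mina, so $(b,a)$ is a Nash equilibrium. This completes the proof of Theorem~\ref{t.nash}. \qed

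\section{The values of the Mina margin}\label{s.margin}

Summing the two linear equations in~\eqref{e.four} expresses the margin in terms of the stakes:
\begin{equation}\label{e.margin}
 \MM(\beta_0)=\frac{\sum_iv_i}{\sum_iu_i}=\frac{\sum_i(a_i+2b_i)}{\sum_i(2a_i+b_i)}\,.
\end{equation}

\subsection{The range is an interval}

\begin{proof}[Proof of Theorem~\ref{t.main}(1,2,3)]
(1) Fix $u_0=1$, and regard $u_i$ and $v_i$ as functions of $y=\beta_0$. By~\eqref{e.solve} they are continuous, and each $u_i$ is monotone. So $u_i(y)\le u_i(y_1)+u_i(y_2)$ for $y\in[y_1,y_2]$. Since also $v_i\le2u_{i+1}$, the series $\sum u_i$ and $\sum v_i$ converge locally uniformly. Hence $\MM$ is continuous.

Shifting and reversing roles show that
\[
 \MM(\sigma(y))=\MM(y)\qquad\text{and}\qquad\MM(1/y)=1/\MM(y)\,.
\]
Each orbit $(\beta_i)_{i\in\Z}$ of $\sigma$ meets $(\sigma(1),1]$ exactly once, at the battlefield index. Thus $\MM$ takes all its values on $[\sigma(1),1]$, and it defines a continuous function on the circle formed by joining the ends of this interval. Its range is a compact interval in $(0,\infty)$ that is invariant under $x\mapsto1/x$. It therefore has the form $[\lambda,\lambda^{-1}]$.

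(2) By Theorem~\ref{t.solve}, for each $y>0$ there is exactly one positive solution with $\beta_0=y$, $m_{-\infty}=n_\infty=0$ and $m_\infty=1$. It has $n_{-\infty}=\MM(y)$. Now apply Theorem~\ref{t.nash}.

(3) By (2), the shift classes of equilibria correspond to the points of the circle at which $\MM=x$. Each class contains one equilibrium of each battlefield index. If $\lambda<x<\lambda^{-1}$, then $\MM$ takes the value $x$ in the interior of both arcs that join a minimum point to a maximum point.
\end{proof}

\subsection{The bound on $\lambda$}

The difference between the denominator and the numerator in~\eqref{e.margin} is $D=\sum_i(a_i-b_i)$. To estimate it, set
\[
 w_i=\frac1{u_i}\sum_{j\ge i}(a_j-b_j)\qquad\text{and}\qquad H(y,w)=y(1-y)+y(2+y)w\,.
\]
The function $H$ is non-decreasing in each variable on $[0,1/2]\times[0,\infty)$.

\begin{lemma}\label{l.alternate}
For any positive solution, $w_i=H(\beta_i,w_{i+1})$. If $\beta_i\le1$, then $0\le w_i\le\beta_i$.
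\end{lemma}

\begin{proof}
The identity follows from~\eqref{e.solve}. By~\eqref{e.four},
\begin{equation}\label{e.interlace}
 a_{j+1}<v_{j+1}=\beta_jb_j=\beta_j^2a_j\,.
\end{equation}
So if $\beta_i\le1$, then $a_i\ge b_i\ge a_{i+1}\ge b_{i+1}\ge\cdots$. The alternating sum of these terms lies between $0$ and $a_i=\beta_iu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(4)]
By~\eqref{e.margin}, $\MM>1/2$ everywhere, so $\lambda>1/2$. We will show that $\MM(7/5)<0.999904$.

Take a positive solution with $(a_0,b_0)=(5,7)$, and use hats for its role reversal. Then $\beta_0=7/5$ and $\hat\beta_0=5/7$. By~\eqref{e.four}, $u_1=17$ and $\hat u_1=v_0=19$. Writing $K=\sum_ib_i$, we have
\begin{equation}\label{e.gap}
 1-\MM(7/5)=\frac{D}{3K+2D}\qquad\text{and}\qquad D=-2+17w_1-19\hat w_1\,.
\end{equation}
Since $f(\hat\beta_1)=25/133$ and $f(\beta_1)=49/85$ are less than $f(0.343)=0.578298$, all the $\beta_i$ and $\hat\beta_i$ with $i\ge1$ are less than $0.343$. The following table contains the finer estimates that we need.
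\[
\begin{array}{c|c|c||c}
 \text{bound $q$ on the odds} & f(q) & g(\text{preceding }q) & \text{bound on the tail}\\ \hline
 \beta_1>0.342229 & 0.5764703\ldots & 0.5764705\ldots & w_1\ge0.2602209\\
 \beta_2>0.045807 & 0.0500035\ldots & 0.0500039\ldots & w_2\ge0.0438044\\
 \beta_3>0.001023 & 0.0010250\ldots & 0.0010256\ldots & w_3\ge0.0010219\\ \hline
 \hat\beta_1<0.145582 & 0.1879702\ldots & 0.1879699\ldots & \hat w_1\le0.1273859\\
 \hat\beta_2<0.009691 & 0.0098788\ldots & 0.0098780\ldots & \hat w_2\le0.0095980\\
 \hat\beta_3<0.000047 & 0.0000470\ldots & 0.0000467\ldots & \hat w_3\le0.0000470
\end{array}
\]
In each half, the first column is verified from the top down, the first `preceding $q$' being $7/5$ or $5/7$. Each bound follows by comparing the next two entries in its row, because $f(\beta_{i+1})=g(\beta_i)$, the same holds with hats, and $f$ and $g$ are increasing.

The last column is verified from the bottom up. Lemma~\ref{l.alternate} gives $w_4\ge0$ and $\hat w_3\le\hat\beta_3$. Each of the other five entries is one evaluation of $H$, rounded down in the upper half and up in the lower half. For example, $w_2\ge H(0.045807,\,0.0010219)=0.04380448\ldots$. We conclude that
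\[
 D\ge-2+4.4237553-2.4203321>0.00342\,.
\]

A cruder bound suffices for $K=7+\sum_{i\ge1}(b_i+\hat a_i)$. By~\eqref{e.interlace} and~\eqref{e.contract}, we have $\hat a_{i+1}/\hat a_i<\hat\beta_i^2$ and $b_{i+1}/b_i<\beta_{i+1}\beta_i\le\beta_i^3/2$. For $i\ge1$, both ratios are less than $0.0212$. Since $b_1=17\beta_1^2$ and $\hat a_1=19\hat\beta_1$,
\[
 K<7+\frac{17\cdot0.343^2+19\cdot0.145582}{1-0.0212}<11.87\,.
\]
The fraction in~\eqref{e.gap} increases with $D$ and decreases with $K$. Therefore
\[
 1-\lambda\ \ge\ 1-\MM(7/5)\ >\ \frac{0.00342}{35.61684}\ >\ 0.000096\,.\qedhere
\]
\end{proof}

\section{Remaining questions}\label{s.prospects}

Two conjectures of~\cite{H1} about the game on $\Z$ are not settled here. The first is that $\lambda\ge0.999902$; a proof by Lee and Ousterovitch is announced there as forthcoming. By~\eqref{e.margin}, it is a statement about how nearly the totals $\sum_ia_i$ and $\sum_ib_i$ must agree. The second is that there are exactly two shift classes of time-invariant equilibria when $\lambda<x<\lambda^{-1}$, and exactly one at each endpoint. In the terms of Section~\ref{s.margin}, it says that $\MM$ is strictly monotone on each of the two arcs between its minimum and its maximum.

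\end{document}
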